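\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Dy}{\mathbb{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Quadratic fourth-order Schr\"odinger equations in 5D]
{A Short Proof of Scattering for 5D Quadratic Fourth-Order Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Toprak and Xie on global existence,
$t^{-5/4}$ decay and scattering of small solutions to
\[
iu_t=-\Delta^2u+\alpha u^2+\beta\bar u^2\qquad\text{in }\R^5 .
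\]
The argument consists of one integration by parts in time and two bilinear
estimates at fixed time. It also strengthens the conclusion: the profile stays
bounded in $L^1$ and in $\la x\ra^{-5/2}L^2$, and its $L^2$ norm with weight
$|x|^3$ grows at most like $t^{1/2}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\alpha,\beta\in\mathbb C$. We study the Cauchy problem
\begin{equation}\label{maineq}
iu_t=-\Delta^2u+\alpha u^2+\beta\bar u^2,\qquad u(1)=e^{i\Delta^2}f_1,
\end{equation}
for $t\ge1$ and $x\in\R^5$. Fourth-order dispersion of this kind arises in
nonlinear optics \cite{KS}. The question is whether small localized data
produce global solutions that behave like free waves, that is, whether the
\emph{profile} $f(t)=e^{-it\Delta^2}u(t)$ stays localized and converges as
$t\to\infty$.

\subsection{Prior work}
Toprak and Xie \cite{TX} answered this question positively. For related
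fourth-order equations, see Aoki \cite{Aoki} on a quadratic nonlinearity in
six dimensions, and Hirayama and Okamoto \cite{HO} on derivative
nonlinearities at critical regularity.

The proof in \cite{TX} uses the method of space-time resonances, developed by
Germain, Masmoudi and Shatah \cite{GMS3,GMS2} and by Gustafson, Nakanishi and
Tsai \cite{GNT}, which extends the normal forms of Shatah \cite{Sh}. Pointwise
decay is obtained in \cite{TX} from a stationary phase estimate that allows
$\||x|^3f\|_2$ to grow like $t^{1/8}$, whereas the available bound is about
$t^{1/2}$. To bridge this gap, the authors split the profile, substitute the
pieces back into the equation and integrate by parts repeatedly. This requires
a trilinear resonance analysis, multipliers with flag singularities, and
estimates for a large number of terms. We know of no other proof.

\subsection{Method and main result}
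Let $\Sigma$ be the space with norm
$\|F\|_\Sigma=\|F\|_{H^{10}}+\|\la x\ra^3F\|_2$.

\begin{theorem}\label{th:main}
There is $\varepsilon_0=\varepsilon_0(\alpha,\beta)>0$ with the following
property. If $f_1\in\Sigma$ and
$\varepsilon:=\|\la x\ra^3f_1\|_2\le\varepsilon_0$, then \eqref{maineq} has a
unique solution with profile $f\in C^1([1,\infty);\Sigma)$. For all $t\ge1$,
\begin{gather}
\|f(t)\|_1+\|\hat f(t)\|_\infty+\|\la x\ra^{5/2}f(t)\|_2
+t^{-1/2}\||x|^3f(t)\|_2+t^{5/4}\|u(t)\|_\infty\les\varepsilon,
\label{main1}\\
\|f(t)\|_{H^{10}}\les\|f_1\|_{H^{10}}.\label{main2}
\end{gather}
The solution scatters: $f(t)$ converges in $H^{10}$, and hence in $L^2$, as
$t\to\infty$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{TX}. There the data are small in a norm that
dominates $\|f_1\|_\Sigma$. The conclusion is scattering in $L^2$, together
with uniform bounds for $\|\hat f\|_\infty$, $\|\la x\ra f\|_2$,
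$\|f\|_{H^{10}}$ and $t^{5/4}\|u\|_\infty$, at most logarithmic growth of
$\||x|^2f\|_2$, and the bound $\||x|^3f\|_2\les t^{1/2+1/47}$. The profile in
\cite{TX} is written as $e^{it\Delta^2}u$, which corresponds to the opposite
sign of $\Delta^2$ in \eqref{maineq}. Complex conjugation exchanges the two
signs and preserves all these norms, so Theorem~\ref{th:main} covers both.
\end{remark}

We decompose $f=g+h$, where $g$ is the boundary term of a normal form. The
simplification comes from two choices of norms.

First, we propagate a weighted $L^2$ norm of order exactly $5/2$, summed over
dyadic shells. It controls $\|f\|_1$. The decay of $u$ and the bound on
$\hat f$ are then immediate, and the growth of $\||x|^3f\|_2$ no longer
interferes with them. This norm is at most the geometric mean of the norms of
orders $2$ and $3$, so we only ever compute with integer weights.

Second, we estimate the bilinear normal form by placing all weights on its
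first argument. The second argument is measured in unweighted norms, in which
$u^2$ is smaller than $u$ by a factor $t^{-5/4}$. The estimate for $g$
therefore also bounds every cubic term.

The remaining ingredients are known. The normal form with a self-similar
cutoff is the fourth-order version of the one in \cite[Section 2]{GMS2}, and
integration by parts in frequency is the usual one from \cite{GMS3,GNT}. The
resonant sets of \eqref{maineq} and the faster dispersion of high frequencies
are used in \cite{TX}. That cubic terms tolerate weaker norms is exploited,
for another equation, by Guo, Liu and Song \cite{GLS}. The geometric mean
inequality is the classical one of Carlson and Beurling. Apart from textbook
facts, we quote only the Coifman--Meyer theorem and the linear kernel bound of
Ben-Artzi, Koch and Saut. No result of \cite{TX} is used.

\subsection{Organization of the paper}
Section~\ref{sec:setup} introduces the decomposition and the norms.
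Sections~\ref{sec:pp} and~\ref{sec:disp} collect bilinear identities and
linear estimates. We bound $g$ in Section~\ref{sec:g} and $h$ in
Section~\ref{sec:h}, and conclude in Section~\ref{sec:proof}.

\subsection{Notations}
\begin{itemize}
\item $\|\cdot\|_p$ is the norm of $L^p(\R^5)$,
$\la x\ra=(1+|x|^2)^{1/2}$, and $\hat F(\xi)=\int e^{-ix\cdot\xi}F\,dx$.
Constants in $\les$ may depend on $\alpha,\beta$, but not on $t$ or on dyadic
parameters.
\item $U(t)=e^{it\Delta^2}$ and $\Dy=\{1,2,4,\dots\}$.
\item For $t\ge1$ we use the self-similar quantities
\[
\tau=t^{1/4},\qquad y=x/\tau,\qquad D=-i\tau\nabla_x,\qquad
W_k(F)=\|\la y\ra^kF\|_{L^2(dx)}.
\]
\item $z=(\eta,\zeta)\in\R^5\times\R^5$. The class $S^n$ consists of the
smooth functions with $|\partial^\nu m(z)|\le C_\nu\la z\ra^{n-|\nu|}$ for all
$\nu$. Estimates involving a symbol are uniform on bounded subsets of its
class.
\item $\theta$ is a fixed smooth function with $\theta=1$ on $[0,1]$ and
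$\theta=0$ on $[2,\infty]$.
\end{itemize}

\section{Set-up and outline of the proof}\label{sec:setup}

\subsection{The bilinear terms}
For fixed $t\ge1$, a symbol $m$ and a sign $\sigma=\pm$, define
\begin{align*}
\widehat{T_m(w,v)}(\xi)&=(2\pi)^{-5}\int_{\R^5}
m\big(\tau(\xi-\zeta),\tau\zeta\big)\,\hat w(\xi-\zeta)\,\hat v(\zeta)\,d\zeta,\\
Q^\sigma_m(F,G)&=U(-t)\,T_m\big(U(\sigma t)F,U(\sigma t)G\big).
\end{align*}
Then $T_1(w,v)=wv$ and
\[
Q_m^\sigma=T_{e^{i\varphi}m},\qquad
\varphi(z)=\sigma|\eta|^4+\sigma|\zeta|^4-|\eta+\zeta|^4 .
\]
Put $f^+=f$, $f^-=\bar f$, $c_+=-i\alpha$ and $c_-=-i\beta$. Equation
\eqref{maineq} becomes
\begin{equation}\label{profile}
\partial_tf=-iU(-t)(\alpha u^2+\beta\bar u^2)
=\sum_{\sigma=\pm}c_\sigma Q_1^\sigma(f^\sigma,f^\sigma),\qquad f(1)=f_1 .
\end{equation}
The two signs are treated identically, and we usually omit $\sigma$ from
operators and symbols. For bounded $m$, Young's inequality gives the crude
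bound
\begin{equation}\label{crude}
\|Q_m(F,G)\|_2\les\|m\|_\infty\|\hat F\|_1\|G\|_2
\les\|m\|_\infty\|F\|_\Sigma\|G\|_\Sigma .
\end{equation}

\subsection{Decomposition of $f$}
Space resonances lie on the diagonal $\eta=\zeta$. We remove a conic
neighborhood of the diagonal by a normal form. Let
\[
\chi(z)=\big(1-\theta(|z|)\big)\,
\theta\Big(\frac{4|\eta-\zeta|}{|\eta+\zeta|}\Big),\qquad
a=\frac{\chi}{i\varphi},\qquad
b=1-\chi-a-\tfrac14z\cdot\nabla a .
\]
On $\supp\chi$ we have $|z|\ge1$ and $|\eta-\zeta|\le\frac12|\eta+\zeta|$.
Thus $|\eta|,|\zeta|\le\frac34|\eta+\zeta|$ there, and
\[
|\varphi|\ge\big(1-2(\tfrac34)^4\big)|\eta+\zeta|^4\ge\tfrac13|z|^4 .
\]
So $a$ is smooth, is symmetric in $\eta$ and $\zeta$, and vanishes for
$|z|\le1$. For $|z|>2$ it is homogeneous of degree $-4$, whence $b=1-\chi$ in
that region. Therefore
\begin{equation}\label{ab}
a\in S^{-4},\qquad b\in S^0,\qquad
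b=0\ \text{ on }\ \Gamma:=\{|z|>2,\ 4|\eta-\zeta|<|\eta+\zeta|\}.
\end{equation}
The symbol $b$ was chosen so that
\begin{equation}\label{key}
\partial_t\big[t\,(e^{i\varphi}a)(\tau z)\big]
=\big(e^{i\varphi}(1-b)\big)(\tau z).
\end{equation}

Let $f\in C^1([1,T];\Sigma)$ solve \eqref{profile}, and set
\begin{equation}\label{defg}
g=\sum_\sigma c_\sigma\,tQ_a(f^\sigma,f^\sigma),\qquad h=f-g .
\end{equation}
By \eqref{crude}, \eqref{key} and dominated convergence, $g$ and $h$ belong to
$C^1([1,T];L^2)$. Using the symmetry of $a$, we find
\begin{equation}\label{dth}
\partial_th=\sum_\sigma c_\sigma\Big(Q_b(f^\sigma,f^\sigma)
-2tQ_a(f^\sigma,\partial_tf^\sigma)\Big).
\end{equation}

\subsection{The norms}
Profiles are measured in
\[
\|F\|_{Y_t}=\|F\|_B+t^{-1/2}\||x|^3F\|_2,\qquad
\|F\|_B=\sum_{\rho\in\Dy}\rho^{5/2}\|F\|_{L^2(\rho\le\la x\ra<2\rho)} .
\]
Note that $\|F\|_{Y_t}\le\|F\|_{Y_s}\les\|\la x\ra^3F\|_2$ for $1\le s\le t$.

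For $\lambda\in\Dy$, let $\Pi_\lambda$ be the sharp Fourier cutoff to
$\{\tau|\xi|\le2\lambda\}$ and let $\mu_\lambda=\min(1,\lambda/\tau)^{5/2}$.
Put $\Pi_\infty=\mathrm{Id}$ and $\mu_\infty=1$. The unweighted norm
\[
\|v\|_{Z_t}=t^{5/4}\sum_{|\nu|\le5}\|D^\nu v\|_\infty+t^{15/16}\|v\|_4
+\sup_{\lambda\in\Dy\cup\{\infty\}}\mu_\lambda^{-1}\|\Pi_\lambda v\|_2
\]
records the size at time $t$ of a free wave with data in $L^1\cap L^2$. All
these norms are invariant under complex conjugation.

The theorem will follow from the two estimates
\begin{align}
\|g(t)\|_{Y_t}&\les\|f(t)\|_{Y_t}^2,\label{estg}\\
\|\partial_th(t)\|_{Y_t}&\les t^{-17/16}\|f(t)\|_{Y_t}^2
+t^{-5/4}\|f(t)\|_{Y_t}^3,\label{esth}
\end{align}
since the powers of $t$ in \eqref{esth} are integrable on $[1,\infty)$.

\section{Weights and pseudo-product operators}\label{sec:pp}

\subsection{Weighted inequalities}
\begin{lemma}\label{lem:weights}
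Let $r_k=5/(5-k)$, so that $r_0=1$, $r_1=5/4$ and $r_2=5/3$. Then
\begin{gather}
\|\la x\ra^{5/2}F\|_2+\sum_{k=0}^2\||x|^kF\|_{r_k}\les\|F\|_B,\label{embed}\\
\|F\|_B\les t^{5/8}\,W_2(F)^{1/2}W_3(F)^{1/2},\qquad
t^{-1/2}\||x|^3F\|_2\le t^{1/4}W_3(F).\label{interp}
\end{gather}
\end{lemma}

\begin{proof}
On the shell $\rho\le\la x\ra<2\rho$, H\"older's inequality bounds the
$L^{r_k}$ norm of $|x|^kF$ by a constant times
$\rho^{k+5(1/r_k-1/2)}=\rho^{5/2}$ times the $L^2$ norm of $F$. Summing over
the shells gives \eqref{embed}. Next, with $A_k=\|\la x\ra^kF\|_2$,
\[
\|F\|_B\le\sum_{\rho\in\Dy}\min\big(\rho^{1/2}A_2,\rho^{-1/2}A_3\big)
\les(A_2A_3)^{1/2}.
\]
Both parts of \eqref{interp} now follow from $A_k\le\tau^kW_k(F)$.
\end{proof}

\subsection{Coifman--Meyer operators}
\begin{theorem}[Coifman--Meyer \cite{CM}; see also {\cite[Chapter 2]{MS}}]
\label{th:CM}
Suppose that $|\partial^\nu m(z)|\le C_\nu|z|^{-|\nu|}$ for all $\nu$ and all
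$z\ne0$. Then
\[
\|T_m(w,v)\|_2\les\|w\|_p\|v\|_q,\qquad
(p,q)\in\{(2,\infty),(4,4),(\infty,2)\},
\]
with a constant depending on finitely many $C_\nu$.
\end{theorem}

The hypothesis is invariant under dilations, so the constant is independent of
$t$. The theorem applies to every $m\in S^0$. If $m\in S^n$ for an integer
$n\ge1$, put $m_0=m/(1+\sum_{l=1}^{10}z_l^{2n})$ and $m_l=z_l^nm_0$. These
symbols lie in $S^0$ and are supported in $\supp m$. Since
$m=m_0+\sum_lz_l^nm_l$,
\begin{equation}\label{reduce}
T_m(w,v)=T_{m_0}(w,v)+\sum_{j=1}^5
\Big(T_{m_j}(D_j^nw,v)+T_{m_{j+5}}(w,D_j^nv)\Big).
\end{equation}

\begin{lemma}\label{lem:comm}
Let $\psi=(\nabla_\eta-\nabla_\zeta)\varphi
=4\sigma(|\eta|^2\eta-|\zeta|^2\zeta)$. For $m\in S^n$, Schwartz functions
$F,G$ and $1\le j\le5$,
\begin{align}
y_jQ_m(F,G)&=Q_m(y_jF,G)+iQ_{\partial_{\eta_j}m}(F,G)
-Q_{m\partial_{\eta_j}\varphi}(F,G),\label{comm}\\
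Q_{m\psi_j}(F,G)&=Q_m(y_jF,G)-Q_m(F,y_jG)
+iQ_{(\partial_{\eta_j}-\partial_{\zeta_j})m}(F,G).\label{ibp}
\end{align}
\end{lemma}

\begin{proof}
On the Fourier side $y_j$ acts as $i\tau^{-1}\partial_{\xi_j}$. Applying it to
the integral defining $T_{e^{i\varphi}m}(F,G)$ gives \eqref{comm}. By symmetry,
\eqref{comm} also holds with the weight on $G$ and with $\partial_{\zeta_j}$
in place of $\partial_{\eta_j}$. The difference of these two identities is
\eqref{ibp}.
\end{proof}

\section{Dispersive estimates}\label{sec:disp}

\begin{theorem}[Ben-Artzi, Koch and Saut \cite{BKS}]\label{th:BKS}
The convolution kernel $K$ of $e^{\pm i\Delta^2}$ on $\R^d$ satisfies
$|\partial^\nu K(x)|\le C_\nu\la x\ra^{(|\nu|-d)/3}$. In particular, on
$\R^5$,
\begin{equation}\label{BKS}
\|\partial^\nu U(\pm1)G\|_\infty\les\|G\|_1,\qquad|\nu|\le5 .
\end{equation}
\end{theorem}

\begin{lemma}\label{lem:linear}
Let $t\ge1$, $\|F\|_{Y_t}\le1$ and $w_\gamma=U(\sigma t)(y^\gamma F)$. Then
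\begin{align}
\|w_0\|_{Z_t}&\les1,\label{linZ}\\
\|w_\gamma\|_4&\les t^{-15/16}&&\text{for }|\gamma|\le2,\label{lin4}\\
\|D_j^2w_\gamma\|_4&\les t^{-15/16}&&\text{for }|\gamma|=1,\ 1\le j\le5,
\label{lin4D}\\
\|w_\gamma\|_2&\les t^{-1/4}&&\text{for }1\le|\gamma|\le3.\label{lin2}
\end{align}
\end{lemma}

\begin{proof}
Write $U=U(\sigma1)$, and let $(P_L)_{L\in\Dy}$ be an inhomogeneous
Littlewood--Paley decomposition. By \eqref{BKS} and Bernstein's inequality,
$\|P_LUG\|_\infty\les L^{-5}\|G\|_1$. Interpolation with the $L^2$ bound gives
\[
\|P_LUG\|_4\les L^{-5/2}\|G\|_{4/3},\qquad
\|P_LUG\|_{5/2}\les L^{-1}\|G\|_{5/3}.
\]
In the first inequality we may localize $G$ smoothly to frequencies $\les L$
and apply Bernstein's inequality on the right. In the second we apply it on
the left. This yields
\[
\|P_LUG\|_4\les\min\big(L^{-5/4}\|G\|_{r_0},\ L^{-9/4}\|G\|_{r_1},\
L^{-1/4}\|G\|_{r_2}\big).
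\]
Summing over $L$,
\begin{equation}\label{unit}
\|UG\|_4\les\|G\|_{r_k}\quad(k=0,1,2),\qquad
\|\partial_j^2UG\|_4\les\|G\|_{r_1}.
\end{equation}

Now let $G_\gamma(x)=\tau^5x^\gamma F(\tau x)$. For $|\gamma|=k\le2$ we have
$\|G_\gamma\|_{r_k}=\|x^\gamma F\|_{r_k}\les1$ by \eqref{embed}. By scaling,
$w_\gamma(x)=\tau^{-5}(UG_\gamma)(x/\tau)$, so
\[
\|D^\nu w_\gamma\|_p=t^{-\frac54(1-\frac1p)}\|\partial^\nu UG_\gamma\|_p .
\]
Thus \eqref{unit} gives \eqref{lin4} and \eqref{lin4D}, and \eqref{BKS} gives
the $L^\infty$ part of \eqref{linZ}. The remaining part of \eqref{linZ}
follows from Plancherel's theorem:
\[
\|\Pi_\lambda w_0\|_2\les
\min\big(\|F\|_2,(\lambda/\tau)^{5/2}\|\hat F\|_\infty\big)\les\mu_\lambda .
\]
Finally, $\|w_\gamma\|_2=t^{-|\gamma|/4}\|x^\gamma F\|_2$, which gives
\eqref{lin2}.
\end{proof}

\begin{lemma}\label{lem:square}
For $t\ge1$ we have $\|v^2\|_{Z_t}\les t^{-5/4}\|v\|_{Z_t}^2$.
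\end{lemma}

\begin{proof}
The $L^\infty$ terms are handled by the Leibniz rule, and the $L^4$ term by
$\|v^2\|_4\le\|v\|_\infty\|v\|_4$. Since $\mu_\lambda\ge t^{-5/8}$, we also
have
\[
\|\Pi_\lambda(v^2)\|_2\le\|v\|_4^2\le t^{-15/8}\|v\|_{Z_t}^2
\le t^{-5/4}\mu_\lambda\|v\|_{Z_t}^2 .\qedhere
\]
\end{proof}

\section{Estimates on $g$}\label{sec:g}

\begin{lemma}\label{lem:A}
For $t\ge1$ and $F,G\in\Sigma$,
\[
\|tQ_a(F,G)\|_{Y_t}\les\|F\|_{Y_t}\|U(\sigma t)G\|_{Z_t}.
\]
\end{lemma}

\begin{proof}
By \eqref{linZ}, the right side is continuous on $\Sigma\times\Sigma$. By
density, \eqref{crude} and Fatou's lemma, we may therefore assume that $F$ and
$G$ are Schwartz functions. Put $v=U(\sigma t)G$, normalize
$\|F\|_{Y_t}=\|v\|_{Z_t}=1$, and let $w_\gamma$ be as in
Lemma~\ref{lem:linear}.

\smallskip\noindent\emph{Step 1: products.}
We claim that, for $\lambda\in\Dy\cup\{\infty\}$,
\begin{equation}\label{table}
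\|T_m(w_\gamma,v)\|_2\les
\begin{cases}
t^{-15/8}&\text{if }m\in S^0,\ |\gamma|\le2,\\
t^{-3/2}&\text{if }m\in S^0,\ |\gamma|=3,\\
t^{-3/2}&\text{if }m\in S^2,\ |\gamma|=1,\\
t^{-5/4}\mu_\lambda&\text{if }m\in S^5,\ \gamma=0,\
\supp m\subset\{|z|\le2\lambda\}.
\end{cases}
\end{equation}
In the first two cases Theorem~\ref{th:CM} bounds the left side by
$\|w_\gamma\|_4\|v\|_4$ and by $\|w_\gamma\|_2\|v\|_\infty$, respectively. In
the third case we first use \eqref{reduce} with $n=2$, and obtain
\[
\|w_\gamma\|_4\|v\|_4+\sum_j\Big(\|D_j^2w_\gamma\|_4\|v\|_4
+\|w_\gamma\|_2\|D_j^2v\|_\infty\Big).
\]
In the fourth case we use \eqref{reduce} with $n=5$. The support condition
allows us to insert $\Pi_\lambda$ in either argument of each term, and we
obtain
\[
\|w_0\|_\infty\|\Pi_\lambda v\|_2
+\sum_j\Big(\|D_j^5w_0\|_\infty\|\Pi_\lambda v\|_2
+\|\Pi_\lambda w_0\|_2\|D_j^5v\|_\infty\Big).
\]
Lemma~\ref{lem:linear} and the definition of $Z_t$ now give \eqref{table}.

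\smallskip\noindent\emph{Step 2: integer weights.}
For $\lambda\in\Dy$ let
$a_\lambda=a\cdot\big(\theta(|z|/\lambda)-\theta(2|z|/\lambda)\big)$. These
symbols are bounded in $S^{-4}$, are supported in
$\{\lambda/2\le|z|\le2\lambda\}$, and sum to $a$. Put also $a_\infty=a$, and
write $H_\lambda=Q_{a_\lambda}(F,G)$.

By \eqref{comm}, each factor $y_j$ either falls on $F$, or raises the order of
the symbol by at most three without enlarging its support. Hence
$W_k(H_\lambda)$ is bounded by a fixed finite number of terms
\[
\|T_m(w_\gamma,v)\|_2,\qquad|\gamma|\le k,\quad
m\in S^{3(k-|\gamma|)-4},\quad\supp m\subset\supp a_\lambda,
\]
with symbol bounds independent of $\lambda$ and $t$.

For $k=3$, the orders corresponding to $|\gamma|=0,1,2,3$ are $5,2,-1,-4$. So
\eqref{table} gives
\begin{equation}\label{W3}
W_3(H_\lambda)\les t^{-3/2}+t^{-5/4}\mu_\lambda,\qquad
\lambda\in\Dy\cup\{\infty\}.
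\end{equation}
For $k=2$, the orders corresponding to $|\gamma|=0,1,2$ are $2,-1,-4$. Let
$\lambda\in\Dy$, so that $\la z\ra$ is comparable to $\lambda$ on $\supp m$.
Then $\lambda^3m$ is bounded in $S^5$ when $\gamma=0$, and $\lambda m$ is
bounded in $S^0$ otherwise. Since $\mu_\lambda\le\lambda^{5/2}t^{-5/8}$,
\eqref{table} gives
\begin{equation}\label{W2}
W_2(H_\lambda)\les\lambda^{-3}t^{-5/4}\mu_\lambda+\lambda^{-1}t^{-15/8}
\les\lambda^{-1/2}t^{-15/8},\qquad\lambda\in\Dy .
\end{equation}

\smallskip\noindent\emph{Step 3: summation.}
By \eqref{interp} and \eqref{W3} with $\lambda=\infty$,
\[
t^{-1/2}\||x|^3\,tH_\infty\|_2\le t^{5/4}W_3(H_\infty)\les1 .
\]
For $\lambda\in\Dy$, we combine \eqref{interp}, \eqref{W3} and \eqref{W2}:
\begin{align*}
\|tH_\lambda\|_B
&\les t^{13/8}\cdot\lambda^{-1/4}t^{-15/16}\cdot
\big(t^{-3/4}+t^{-5/8}\mu_\lambda^{1/2}\big)\\
&=t^{-1/16}\lambda^{-1/4}+\min\big(\lambda/\tau,(\lambda/\tau)^{-1/4}\big).
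\end{align*}
The sum of the last expression over $\lambda\in\Dy$ is bounded uniformly in
$t$. As $H_\infty=\sum_{\lambda\in\Dy}H_\lambda$ in $L^2$, we conclude that
$\|tH_\infty\|_B\les1$.
\end{proof}

\begin{corollary}
Estimate \eqref{estg} holds.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:A} to \eqref{defg} with $F=G=f^\sigma(t)$, and use
\eqref{linZ}.
\end{proof}

\section{Estimates on $h$}\label{sec:h}

\begin{lemma}\label{lem:B}
For $t\ge1$ and $F\in\Sigma$,
\[
\|Q_b(F,F)\|_{Y_t}\les t^{-17/16}\|F\|_{Y_t}^2 .
\]
\end{lemma}

\begin{proof}
Let $S^0_\Gamma$ be the set of symbols in $S^0$ that vanish on the open set
$\Gamma$. It contains $b$ by \eqref{ab}, and it is closed under
differentiation. We first show that for such symbols the weights can be moved
to the arguments without raising the order.

The vector $\psi$ of Lemma~\ref{lem:comm} is homogeneous of degree $3$. It
vanishes only for $\eta=\zeta$, because $\eta\mapsto|\eta|^2\eta$ is
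injective. By compactness of the unit sphere,
$1+|\psi|^2\gtrsim\la z\ra^6$ outside $\Gamma$. For $m\in S^0_\Gamma$ we can
therefore write
\[
m\,\partial_{\eta_j}\varphi=q+\sum_{l=1}^5(q\psi_l)\,\psi_l,\qquad
q=\frac{m\,\partial_{\eta_j}\varphi}{1+|\psi|^2}\in S^{-3},
\]
where $q$ and $q\psi_l$ belong to $S^0_\Gamma$. Insert this in the last term of
\eqref{comm}, and apply \eqref{ibp} with the symbols $q\psi_l$. It follows that,
for Schwartz functions $F$ and $G$, $y_jQ_m(F,G)$ is a finite sum of terms
$Q_{m'}(y^\gamma F,y^{\gamma'}G)$ with $m'\in S^0_\Gamma$ and
$|\gamma|+|\gamma'|\le1$.

As in Lemma~\ref{lem:A}, we may assume that $F$ is a Schwartz function with
$\|F\|_{Y_t}=1$. Iterating the above, we bound $W_k(Q_b(F,F))$ by finitely
many terms
\[
\|T_m(w_\gamma,w_{\gamma'})\|_2,\qquad|\gamma|+|\gamma'|\le k,
\]
with symbols $m\in S^0$ independent of $t$. We apply Theorem~\ref{th:CM} and
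Lemma~\ref{lem:linear}. If $|\gamma|,|\gamma'|\le2$, we place both factors in
$L^4$ and get $t^{-15/8}$. For $k\le3$, the only other possibility is that one
index has length $3$ and the other is zero. We then use $L^2$ and $L^\infty$,
and get $t^{-1/4}t^{-5/4}$. Thus
\[
W_2(Q_b(F,F))\les t^{-15/8},\qquad W_3(Q_b(F,F))\les t^{-3/2}.
\]
By \eqref{interp},
\[
\|Q_b(F,F)\|_{Y_t}\les t^{\frac58-\frac{15}{16}-\frac34}+t^{\frac14-\frac32}
\les t^{-17/16}.\qedhere
\]
\end{proof}

\begin{corollary}
Estimate \eqref{esth} holds.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:B} bounds the first term in \eqref{dth}. By \eqref{profile},
$U(\sigma t)\partial_tf^\sigma$ is either $-i(\alpha u^2+\beta\bar u^2)$ or its
complex conjugate. Hence Lemma~\ref{lem:A}, Lemma~\ref{lem:square} and
\eqref{linZ} give
\[
\|tQ_a(f^\sigma,\partial_tf^\sigma)\|_{Y_t}
\les\|f\|_{Y_t}\|u^2\|_{Z_t}\les t^{-5/4}\|f\|_{Y_t}^3 .\qedhere
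\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\noindent\emph{Local existence.}
For a Schwartz function $F$ and $0\le k\le3$, let
$N_k=\|\la\xi\ra^{9-3k}\nabla^k\hat F\|_2$. Integration by parts gives
$N_k^2\les N_{k-1}(N_k+N_{k+1})$ for $k=1,2$. Hence
$N_1\les N_0+(N_0N_2)^{1/2}$ and $N_2\les N_1+N_3$, and so
\[
N_1+N_2\les N_0+N_3\les\|F\|_\Sigma .
\]
The Leibniz rule, applied to $e^{it|\xi|^4}\hat F$, now gives
$\|U(t)F\|_\Sigma\les\la t\ra^3\|F\|_\Sigma$. By density, $U(t)$ is a strongly
continuous group on $\Sigma$. Moreover $\Sigma$ is an algebra, because
$H^{10}$ is an algebra embedded in $L^\infty$.

The right side of \eqref{profile} is therefore a continuous $\Sigma$-valued
function of $(t,f)$, Lipschitz in $f$ on bounded sets. Picard's theorem gives
a unique maximal solution $f\in C^1([1,T_*);\Sigma)$, and $\|f(t)\|_\Sigma$ is
unbounded if $T_*<\infty$.

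\smallskip\noindent\emph{Weighted bounds and decay.}
The function $M(T)=\sup_{1\le t\le T}\|f(t)\|_{Y_t}$ is continuous on
$[1,T_*)$. We take the $Y_t$ norm in
\[
f(t)=f_1+g(t)-g(1)+\int_1^t\partial_sh(s)\,ds .
\]
Using Minkowski's inequality, the bound $\|\cdot\|_{Y_t}\le\|\cdot\|_{Y_s}$
for $s\le t$, and \eqref{estg}--\eqref{esth}, we get
\[
M(1)\le C\varepsilon,\qquad
M(T)\le C\big(\varepsilon+M(T)^2+M(T)^3\big),
\]
where $C$ depends only on $\alpha$ and $\beta$. If $\varepsilon_0$ is small,
continuity forces $M(T)\le2C\varepsilon$ for all $T<T_*$. Together with
\eqref{embed}, \eqref{linZ} and $\|\hat f\|_\infty\le\|f\|_1$, this proves
\eqref{main1} on $[1,T_*)$.

\smallskip\noindent\emph{Global existence and scattering.}
By \eqref{profile} and the standard product estimate in $H^{10}$,
\begin{equation}\label{energy}
\|\partial_tf\|_{H^{10}}\les\|u\|_\infty\|u\|_{H^{10}}
\les\varepsilon t^{-5/4}\|f\|_{H^{10}} .
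\end{equation}
Gronwall's inequality gives \eqref{main2} on $[1,T_*)$. Thus
$\|f(t)\|_\Sigma\les\|f_1\|_{H^{10}}+\varepsilon t^{1/2}$, and so
$T_*=\infty$. Finally, the right side of \eqref{energy} is integrable in time.
Hence $f(t)$ has a limit $f_\infty$ in $H^{10}$, and
\[
\|u(t)-e^{it\Delta^2}f_\infty\|_{H^{10}}
\les\varepsilon\,t^{-1/4}\|f_1\|_{H^{10}} .
\]
This proves Theorem~\ref{th:main}.\qed

\end{document}
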